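\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\pom}{\partial\Omega}
\newcommand{\Nt}{\tilde N}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The half-time derivative without a boundary term]{On the half-time derivative for parabolic operators: removing the boundary term}
\author{Claude}
\date{Autonomous unpublished manuscript}

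\begin{abstract}
Let $u$ solve $\partial_tu-\divg(A\nabla u)+B\cdot\nabla u=0$ on $\OO\times\R$, where $\OO$ is a uniform domain with Ahlfors regular boundary. Dindo\v s bounded $\Nt(\dhalf u)$ and $\Nt(\dhalf H_tu)$ in $L^p$, $p>1$, by $\Nt(\nabla u)$ and a Sobolev norm of the trace of $u$. We prove these bounds with no boundary term, for $2/3<p<\infty$, under a Carleson condition on $|B|$ and on the oscillation of $A$ in time. (An interior average of $u$ is subtracted if $\OO$ is bounded.) The matrix may be merely measurable in space, and the boundary need not be rectifiable. Counterexamples show that the range of $p$ is optimal and that the conditions on $A$ and $B$ are optimal in terms of moduli of continuity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\OO\times\R$ with $\OO\subset\R^n$, $n\ge2$, and let $\delta$ denote the distance to the boundary. We study the parabolic equation
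\begin{equation}\label{pde}
\partial_tu-\divg(A\nabla u)+B\cdot\nabla u=0\quad\text{in }\Omega .
\end{equation}
Its coefficients are measurable, and for some $\lambda,\Lambda>0$ they satisfy
\begin{equation}\label{ell}
\re\,(A\xi\cdot\bar\xi)\ge\lambda|\xi|^2\quad(\xi\in\mathbb C^n),\qquad |A|\le\Lambda,\qquad |B|\le\Lambda/\delta .
\end{equation}

Half a derivative in time has the same scaling as one derivative in space. Estimates for the Regularity and Neumann problems therefore usually involve the non-tangential maximal functions of both $\nabla u$ and $\dhalf u$, or $\dhalf H_tu$, where $H_t$ is the Hilbert transform in time. See Brown \cite{Br1,Br2} for the heat equation on Lipschitz cylinders, and Auscher, Egert and Nystr\"om \cite{AEN} for transversally independent coefficients on the half-space.

Dindo\v s \cite[Theorem 1.1]{Di1} showed that for the Regularity problem the bounds on the half-derivatives are automatic. If $\OO$ is uniform with Ahlfors regular boundary, $1<p<\infty$, and $u$ solves \eqref{pde} with trace $f$, then
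\begin{equation}\label{old}
\|\Nt(\dhalf u)\|_p+\|\Nt(\dhalf H_tu)\|_p\lesssim\|\Nt(\nabla u)\|_p+\|f\|_{\dot L^p_{1,1/2}} ,
\end{equation}
with norms taken on $\pom$. The last term contains $\|\dhalf f\|_p$. So \eqref{old} cannot be used when the trace is unknown, as it is in the Neumann problem.

The closest earlier result without that term is due to Dindo\v s, Li and Pipher \cite[Theorem 1.7]{DLP}; see \cite{Di2} for an application. They remove it for energy solutions and $1<p<\infty$ when $\OO$ lies above a Lipschitz graph, $B=0$, and
\begin{equation}\label{dkp}
\sup_{Q(Z,\delta(Z)/2)}\big(\delta|\nabla A|^2+\delta^3|\partial_tA|^2\big)\,dZ\quad\text{is a Carleson measure.}
\end{equation}
Here $Q(Z,r)$ is a parabolic ball centered at $Z=(X,t)$. They also allow a drift satisfying a quadratic Carleson condition, but the square function $S(\nabla u)$ of the second derivatives of $u$ then appears on the right-hand side. This leaves the following question.
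\begin{center}
\emph{In the setting of \eqref{old}, when is the boundary term needed?}
\end{center}

We show that removing it requires no further geometric assumption and no regularity of $A$ in space. It does require some control of $A$ in time. We measure this by
\[
\alpha_A(X,t)=\int_0^\infty\frac{|A(X,t+h)-A(X,t)|^2}{(\delta(X)^2+h)^{3/2}}\,dh ,
\]
a truncated substitute for $|D_t^{1/4}A|^2$.

\begin{theorem}\label{main}
Let $\OO$ be a uniform domain with $(n-1)$-Ahlfors regular boundary. Assume \eqref{ell} and that
\begin{equation}\label{carl}
\Theta(Z)\,dZ\ \text{ is a Carleson measure, where }\ \Theta(Z)=\sup_{Q(Z,\delta(Z)/2)}\big(\alpha_A+|B|\big).
\end{equation}
Let $2/3<p<\infty$ and let $u$ be a weak solution of \eqref{pde} with $\Nt(\nabla u)\in L^p(\pom)$. Put $m=0$ if $\OO$ is unbounded, and let $m=m(t)$ be the interior average \eqref{defm} of $u$ if $\OO$ is bounded. Then
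\begin{equation}\label{new}
\|\Nt(\dhalf(u-m))\|_p+\|\Nt(\dhalf H_t(u-m))\|_p\le C\|\Nt(\nabla u)\|_p .
\end{equation}
For $p=2/3$ the same holds with $L^{2/3,\infty}$ on the left. For $p>1$ the non-tangential trace $f$ of $u$ satisfies
\begin{equation}\label{newtrace}
\|f-m\|_{\dot L^p_{1,1/2}}\le C\|\Nt(\nabla u)\|_p .
\end{equation}
The constant depends only on $n,p,\lambda,\Lambda$, the geometric constants of $\OO$ and the Carleson norm in \eqref{carl}.
\end{theorem}

\noindent\emph{Remark 1.} No smallness or symmetry is assumed. The proof applies unchanged to complex systems satisfying the pointwise condition \eqref{ell}.\medskip

\noindent\emph{Remark 2.} On a bounded domain some correction $m$ is necessary; see \cite[Appendix]{DLP} and Section \ref{S:range}. It has a full derivative in $L^p(\R)$, by \eqref{av1} and \eqref{aN}. On an unbounded domain, Theorem \ref{main} turns any Neumann estimate $\|\Nt(\nabla u)\|_p\lesssim\|g\|_p$ into the same estimate for both half-derivatives. It also shows that the estimate defining the Regularity problem can be reversed.\medskip

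By a \emph{modulus} we mean a continuous, concave, non-decreasing function on $[0,\infty)$ that vanishes exactly at $0$.

\begin{corollary}\label{cor}
For $\OO$ as above and under \eqref{ell}, the conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{enumerate}
\item[(i)] $B=0$ and $A=A(X)$ does not depend on time.
\item[(ii)] $B=0$ and $(\osc_{Q(Z,\delta(Z)/2)}A)^2\,dZ/\delta(Z)$ is a Carleson measure. This includes \eqref{dkp}.
\item[(iii)] For $X$ outside a bounded set, $B=0$ and $A$ does not depend on time. Moreover $|A(X,t)-A(X,s)|\le\omega_1(|t-s|)$ and $\delta|B|\le\omega_2(\delta)$, with moduli such that
\begin{equation}\label{dini}
\int_0^1\big(\omega_1(r)^2+\omega_2(r)\big)\frac{dr}r<\infty .
\end{equation}
\end{enumerate}
\end{corollary}

Our second theorem shows that the boundary term in \eqref{old} cannot be removed for all coefficients, and that \eqref{dini} is the exact threshold in (iii).

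\begin{theorem}\label{sharp}
Let $\OO=\R^n_+$ and let $\omega$ be a modulus. In each of the cases below there are real coefficients with the stated properties and a solution $u$ of \eqref{pde} such that $\Nt(\nabla u)\in L^p$ for all $0<p\le\infty$, while $\Nt(\dhalf u)=\infty$ on a set of positive measure. The coefficients are smooth in $\Omega$ and equal $(I,0)$ outside a bounded set, and $A$ is symmetric with $|A-I|\le1/2$.
\begin{enumerate}
\item[(a)] If $\int_0^1\omega(r)^2\,dr/r=\infty$: $B=0$ and $|A(X,t)-A(X,s)|\le\omega(|t-s|)$.
\item[(b)] If $\int_0^1\omega(r)\,dr/r=\infty$: $A=I$ and $\delta|B|+\delta^2|\nabla B|+\delta^3|\partial_tB|\le\omega(\delta)$.
\item[(c)] $B=0$ and $\sup_{Q(Z,\delta(Z)/2)}(\delta^3|\partial_tA|^2)\,dZ$ is a Carleson measure.
\end{enumerate}
Furthermore, \eqref{new} fails for the heat equation when $0<p\le2/3$ and when $p=\infty$.
\end{theorem}

Take $\omega(r)=1/\log(1/r)$ near $0$ in (b). The drift then satisfies the hypotheses of \cite[Theorem 1.7]{DLP}, so the term $S(\nabla u)$ in that theorem cannot be dropped. Part (c) explains why $\alpha_A$ involves time increments longer than $\delta^2$. We do not claim that \eqref{carl} is necessary for each individual operator. Nor does it cover, in general, the special drifts produced by flattening a time-varying graph.

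To prove Theorem \ref{main} we modify $u$ away from a set where $\Nt(\nabla u)$ is bounded, and test the resulting equation with a half-derivative truncated at a small multiple of $\delta$. Several ingredients have precedents. Energy estimates with a quarter of a time derivative occur for constant coefficients in the work of Brown and Shen \cite{Br1,Br2,Sh}. Adding a small skew part to the test function is Kaplan's hidden coercivity \cite{Ka,AEN}. The modification of $u$ is a boundary version of parabolic Lipschitz truncation \cite{KL}, and Lemma \ref{compare}(b) follows the local and tail splitting of \cite{Di1}.

\section{Definitions}

\subsection{Domains}

\begin{definition}
A domain $\OO$ is \emph{uniform} if the following two conditions hold.
\begin{itemize}
\item (Corkscrews.) For $x\in\partial\OO$ and $0<r<\diam\OO$, the set $\OO\cap\{|X-x|<r\}$ contains a ball of radius $cr$.
\item (Harnack chains.) Points with $|X-X'|\le M\min(\delta(X),\delta(X'))$ are joined by a chain of at most $C(M)$ successively intersecting balls in $\OO$, each of diameter comparable to its distance from $\partial\OO$.
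\end{itemize}
The boundary is \emph{$(n-1)$-Ahlfors regular} if $\sigma=\mathcal H^{n-1}|_{\partial\OO}$ satisfies $\sigma(\{|y-x|<r\})\approx r^{n-1}$ for the same $x$ and $r$.
\end{definition}

We write $Z=(X,t)$ for points of $\R^{n+1}$ and $z=(x,t)$ for points of $\pom$, and we put $g^h(X,t)=g(X,t+h)$. The balls $Q(Z,r)$ refer to the metric
\[
\rho(Z,Z')=\max\big(|X-X'|,|t-t'|^{1/2}\big).
\]
Let $\Delta(z,r)=Q(z,r)\cap\pom$ and $d\mu=d\sigma\,dt$. Then $\mu(\Delta(z,r))\approx r^{n+1}$ for $r\lesssim\diam\OO$. Suprema of measurable functions are essential suprema.

\subsection{Weak solutions and half-derivatives}

A weak solution is a function in $L^2_{\rm loc}(\R;W^{1,2}_{\rm loc}(\OO))$ that satisfies \eqref{pde} in the sense of distributions. A hat denotes the unitary Fourier transform in $t$. The operators $\dhalf$ and $H_t$ have symbols $|\tau|^{1/2}$ and $i\operatorname{sgn}\tau$. We work with
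\[
D^\pm\phi(t)=\int_0^\infty\frac{\phi(t)-\phi(t\mp h)}{h^{3/2}}\,dh=\sqrt{2\pi}\,\big(\dhalf\pm\dhalf H_t\big)\phi(t).
\]
By duality, $D^\pm\phi$ is a distribution for every $\phi\in\mathcal L:=L^1((1+|t|)^{-3/2}dt)$. It is given by the integral wherever $\phi$ is locally Lipschitz. Let $M_t$ be the Hardy--Littlewood maximal operator in $t$. We need a simple form of Cotlar's inequality.

\begin{lemma}\label{cotlar}
Let $\phi$ have compact support, $|\phi(t)-\phi(s)|\le|t-s|^{1/2}$ and $D^\pm\phi\in L^2$. Let $\ell>0$ and let $K(h)$ be either $(\ell^2+h)^{-3/2}$ or $h^{-3/2}\one_{h>\ell^2}$. Then
\[
\Big|\int_0^\infty(\phi(t)-\phi(t\mp h))K(h)\,dh\Big|\lesssim1+M_t(D^\pm\phi)(t).
\]
\end{lemma}

\begin{proof}
Mollify $\phi$ at scale $\ell^2$ to get $\psi$. Then $|\phi-\psi|\lesssim\ell$, $|\psi'|\lesssim1/\ell$ and $|D^\pm\psi|\lesssim M_t(D^\pm\phi)$. Replacing $\phi$ by $\psi$ changes the integral by $O(1)$. Replacing $K$ by $h^{-3/2}$ then changes it by at most a multiple of $\int_0^{\ell^2}\ell^{-1}h^{-1/2}dh+\int_{\ell^2}^\infty\ell^2h^{-2}dh=3$.
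\end{proof}

As in \cite{Di1}, $\|f\|_{\dot L^p_{1,1/2}}=\|\dhalf f\|_p+\inf\|g\|_p$. The infimum is over all $g$ with $|f(x,t)-f(y,t)|\le|x-y|(g(x,t)+g(y,t))$ almost everywhere.

\subsection{Non-tangential maximal functions and Carleson measures}

Set
\begin{gather*}
\Gamma_a(z)=\{Z\in\Omega:\rho(Z,z)<(1+a)\delta(Z)\},\\
W(g)(Z)=\Big(\fint_{Q(Z,\delta(Z)/100)}|g|^2\Big)^{1/2},\qquad \Nt_a(g)(z)=\sup_{\Gamma_a(z)}W(g).
\end{gather*}
We omit $a$ when $a=1$. By the usual covering and level set arguments, other apertures and other Whitney balls give equivalent $L^p$ and $L^{p,\infty}$ quasi-norms for every $p>0$. Fubini's theorem gives $\iint_\Omega|g_1g_2|\lesssim\iint_\Omega W(g_1)W(g_2)$.

A measure $\nu$ on $\Omega$ is \emph{Carleson} if $\nu(Q(z,r)\cap\Omega)\le Cr^{n+1}$ for all $z\in\pom$ and $r>0$. Carleson's inequality (see \cite[Chapter II]{St}) states that then
\begin{equation}\label{carlineq}
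\iint_\Omega\Phi\,d\nu\lesssim\int_{\pom}\sup_{\Gamma(z)}\Phi\,d\mu(z)\qquad\text{for }\Phi\ge0 .
\end{equation}

\subsection{Averages of a solution}

Let $k_0=\infty$ if $\OO$ is unbounded. Otherwise let $k_0$ be the integer with $2^{k_0-1}<\diam\OO\le2^{k_0}$. In this section and the next, all scale indices are integers not exceeding $k_0$. For $r\le2^{k_0}$ put
\begin{align*}
U_b(x,r)&=\{X\in\OO:|X-x|<br,\ \delta(X)>r/b\},\\
\UU_b(z,r)&=U_b(x,r)\times(t-b^2r^2,t+b^2r^2).
\end{align*}
Fix $b_0\ge10$ so that $U_{b_0}(x,r)$ always contains a ball of radius comparable to $r$. Poincar\'e's inequality along Harnack chains gives a constant $b\ge4b_0$ such that
\begin{equation}\label{poin}
\inf_c\int_{U_{4b_0}(x,r)}|\phi-c|^2\lesssim r^2\int_{U_b(x,r)}|\nabla\phi|^2 .
\end{equation}
Let $u$ be a weak solution, and let $c(s)$ be the average of $u(\cdot,s)$ against a smooth bump on the ball just mentioned. The equation gives $|c'(s)|\lesssim r^{-n-1}\int_{U_b(x,r)}|\nabla u(X,s)|\,dX$. Together with \eqref{poin} this yields
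\begin{equation}\label{ppoin}
\inf_c\iint_{\UU_{4b_0}(z,r)}|u-c|^2\lesssim r^2\iint_{\UU_b(z,r)}|\nabla u|^2 .
\end{equation}

Fix $\varphi\in C_0^\infty(-1,1)$ with integral $1$, and define
\begin{align*}
u_k(x,t)&=\int\varphi(s)\fint_{U_{b_0}(x,2^k)}u(X,t-4^ks)\,dX\,ds,\\
a_k(z)&=\sup_{j\ge k}\Big(2^{-j(n+2)}\iint_{\UU_b(z,2^j)}|\nabla u|^2\Big)^{1/2}.
\end{align*}
If $\OO$ is bounded then $u_{k_0}$ does not depend on $x$, and we set
\begin{equation}\label{defm}
m(t)=u_{k_0}(x,t).
\end{equation}
For $|j-k|\le1$ and $\rho(z,z')\le10\cdot2^k$, inequality \eqref{ppoin} implies
\begin{gather}
|u_j(z')-u_k(z)|+4^k|\partial_tu_j(z')|+4^k|m'(t')|\lesssim2^ka_k(z),\label{av1}\\
\Big(\fint_{\UU_{4b_0}(z,2^k)}|u-u_k(z)|^2\Big)^{1/2}\lesssim2^ka_k(z).\label{av2}
\end{gather}
The bound on $m'$ comes from the case $k=k_0$, since $a_{k_0}\le a_k$.

Let $N=C\Nt_a(\nabla u)$, with $C$ and $a$ so large that
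\begin{equation}\label{aN}
a_k(z)\le N(z')\qquad\text{whenever }\rho(z,z')\le2^k .
\end{equation}
Put $g_k=\sum_{j\le k}2^ja_j$. By \eqref{av1}, the limit $f=\lim_{k\to-\infty}u_k$ exists wherever $g_k$ is finite, and
\begin{equation}\label{haj}
|f-u_k|\lesssim g_k\lesssim2^kN,\qquad|f(z)-f(z')|\lesssim\rho(z,z')\big(N(z)+N(z')\big),
\end{equation}
the latter for $\rho(z,z')\le10\cdot2^{k_0}$. By \eqref{av2}, $W(u-f(z))\lesssim\delta N(z)$ on $\Gamma(z)$. So $f$ is the non-tangential trace of $u$ in the sense of Whitney averages.

\section{Proof of Theorem \ref{main}}

Throughout this section $2/3\le p<\infty$, $N\in L^p(\pom)$, and $D$ is one of $D^\pm$.

\subsection{Reduction to the boundary}

Condition \eqref{carl} is not used in this subsection. All error terms will be bounded by the lower semicontinuous function
\[
G(x,t)=N(x,t)+\sup_k\int_\R\frac{g_k(x,s)}{(4^k+|t-s|)^{3/2}}\,ds .
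\]

\begin{lemma}\label{Gbound}
We have $\|G\|_p\lesssim\|N\|_p$ if $p>2/3$, and $\|G\|_{L^{2/3,\infty}}\lesssim\|N\|_{2/3}$.
\end{lemma}

\begin{proof}
Fix $x$ with $N(x,\cdot)\in L^p(\R)$. For $i\in\mathbb Z$ let $\mathcal I_i$ be the family of components of the open set $\{N(x,\cdot)>2^i\}$. If $a_j(x,s)>2^i$, then by \eqref{aN} the point $s$ lies in some $I\in\mathcal I_i$ with $|I|\ge4^j$. Hence
\[
g_k(x,\cdot)\lesssim\sum_i\sum_{I\in\mathcal I_i}2^i\min(2^k,|I|^{1/2})\one_I,\qquad N(x,\cdot)\approx\sum_i\sum_{I\in\mathcal I_i}2^i\one_I .
\]
Considering the cases $\dist(t,I)\le|I|$ and $\dist(t,I)>|I|$ separately, we find
\[
\int_I\frac{\min(2^k,|I|^{1/2})}{(4^k+|t-s|)^{3/2}}\,ds\lesssim\big(M_t\one_I(t)\big)^{3/2}.
\]
Thus $G(x,\cdot)\lesssim\sum_{i,I}\big(M_t(2^{2i/3}\one_I)\big)^{3/2}$. By the Fefferman--Stein theorem \cite{FS}, $M_t$ is bounded on $L^q(\R;\ell^{3/2})$ for $1<q<\infty$ and is of weak type for $q=1$. Take $q=3p/2$ and integrate in $x$.
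\end{proof}

We claim that $u_k(x,\cdot)-m\in\mathcal L$ and that
\begin{equation}\label{top}
T_k:=D(u_k-m)\quad\text{tends to $0$ pointwise as }k\to k_0 .
\end{equation}
By \eqref{aN}, $\sup a_j\lesssim2^{-j(n+1)/p}\|N\|_p$. If $\OO$ is bounded, then $u_k-m$ is bounded and $T_{k_0}=0$. If $\OO$ is unbounded, we apply \eqref{av1} up to the first scale $j\ge k$ with $4^j\ge|h|$ and obtain
\[
|u_k^h-u_k|\lesssim\sum_{j\ge k}\min(2^j,2^{-j}|h|)\sup a_j .
\]
The integral of the right-hand side against $|h|^{-3/2}dh$ is $\lesssim2^{-k(n+1)/p}\|N\|_p$, which proves the claim. By \eqref{av2} we also have $u(X,\cdot)-m\in\mathcal L$ for almost every $X$. So the half-derivatives in \eqref{new} are well defined.

For $j\le l$, let $D_{j,l}$ be defined like $D$ but with $h$ restricted to $(4^j,4^l)$.

\begin{lemma}\label{compare}
Let $G(z)<\infty$. Then:
\begin{enumerate}
\item[(a)] $|T_j(z')-T_k(z)|\lesssim G(z)$ if $|j-k|\le1$ and $\rho(z,z')\le4\cdot2^k$;
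\item[(b)] $\Nt(D(u-m))(z)\lesssim G(z)+\sup_k|T_k(z)|$;
\item[(c)] $|T_j(z)-T_l(z)-D_{j,l}f(z)|\lesssim G(z)$ if $j\le l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference equals $D\phi(t)$, where
\[
\phi(s)=(u_j-m)(x',s+t'-t)-(u_k-m)(x,s).
\]
By \eqref{av1}, $|\phi(s)|\lesssim2^ka_k(x,s)$ for all $s$, and $|\phi'(s)|\lesssim2^{-k}a_k(z)$ for $|s-t|\le4^k$. It remains to split the integral defining $D\phi(t)$ at $h=4^k$.

(b) Let $Z\in\Gamma(z)$, $r=\delta(Z)$ and $2^{k-1}<r\le2^k$. Put $\phi(Y,s)=u(Y,s)-u_k(x,s)$. Then $D(u-m)(Y,s)=D\phi(Y,s)+T_k(x,s)$, so by (a) it suffices to show that $W(D\phi)(Z)\lesssim G(z)$. By \eqref{av1} and \eqref{av2},
\[
\Big(\fint_{Q(Z,r/2)}|\phi^h|^2\Big)^{1/2}\lesssim r\,a_k(x,t+h)\qquad(h\in\R).
\]
Take a standard cutoff $\Phi\in C_0^\infty(Q(Z,r/2))$ that equals $1$ on $Q(Z,r/4)$. Minkowski's inequality gives
\[
W\big(D((1-\Phi)\phi)\big)(Z)\lesssim\int_{|h|>r^2/20}r\,a_k(x,t+h)\,|h|^{-3/2}\,dh\lesssim G(z).
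\]
For the local part we have $\partial_t(\Phi\phi)=\divg F+q$, where
\[
F=\Phi A\nabla u,\qquad q=\phi\,\partial_t\Phi-A\nabla u\cdot\nabla\Phi-\Phi B\cdot\nabla u-\Phi\,\partial_tu_k(x,\cdot).
\]
Take the Fourier transform in $t$, multiply by the conjugate of $\widehat{\Phi\phi}$, and integrate in space. Taking absolute values and integrating in $\tau$, we get
\[
\|D(\Phi\phi)\|_{2}^2\lesssim\|F\|_2\|\nabla(\Phi\phi)\|_2+\|q\|_2\|\Phi\phi\|_2\lesssim r^{n+2}a_k(z)^2 ,
\]
with norms in $L^2(\Omega)$. This proves (b).

(c) The expression to be estimated equals $E_j-E_l$, where
\[
E_k=\int_0^{4^k}\frac{(u_k-u_k^{\mp h})(z)}{h^{3/2}}\,dh+\int_{4^k}^\infty\frac{(u_k-f)(z)-(u_k-f)^{\mp h}(z)}{h^{3/2}}\,dh .
\]
By \eqref{av1} and \eqref{haj}, $|E_k|\lesssim G(z)$.
\end{proof}

\subsection{The energy estimate}

The next proposition is the main step, and the only place where \eqref{carl} is used.

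\begin{proposition}\label{key}
Let $R=2^l$, and let $E\subset\overline{\Delta(z_0,R)}$ be a non-empty compact set on which $N\le1$. Then there is a function $f_E$ on $\pom$, constant outside a compact set, such that $f_E=f$ on $E$ and
\[
|f_E(z)-f_E(z')|\lesssim\rho(z,z'),\qquad\|\dhalf f_E\|_{L^2(\pom)}^2\lesssim R^{n+1}.
\]
\end{proposition}

\begin{proof}
By \eqref{haj}, $f$ is $\rho$-Lipschitz on $E$. After subtracting a constant from $u$ we may assume that $|f|\lesssim R$ on $E$.\medskip

\noindent\emph{Step 1: modifying $u$.} Let $0<\varepsilon<R/100$ and put $d(Z)=\rho(Z,E)+\varepsilon$ on $\R^{n+1}$. This function is $1$-Lipschitz for $\rho$, and $\delta\le d$ on $\Omega$. Choose a Whitney cover of $\R^{n+1}$ by balls $Q_i=Q(Z_i,d_i/100)$ with bounded overlap, where $d_i=d(Z_i)$. Let $\phi_i\in C_0^\infty(Q_i)$ be a partition of unity with $|\partial_t^j\nabla^k\phi_i|\lesssim d_i^{-2j-k}$.

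Let $z_i\in E$ be a point nearest to $Z_i$. Put $c_i=f(z_i)$ if $d_i\le R$, and $c_i=0$ otherwise. Let $\mathcal G$ be the finite set of indices for which $Z_i\in\Omega$, $d_i\le R$ and $\delta(Z_i)\ge d_i/2$. For $i\in\mathcal G$ we have $\delta>d/3$ on $Q_i$. By \eqref{av2}--\eqref{haj} at $z_i$,
\begin{equation}\label{good}
\fint_{Q_i}\big(|\nabla u|^2+d_i^{-2}|u-c_i|^2\big)\lesssim1\qquad(i\in\mathcal G).
\end{equation}
Define
\[
w=\sum_ic_i\phi_i,\qquad v=w+\sum_{i\in\mathcal G}(u-c_i)\phi_i,\qquad V=\sum_{i\in\mathcal G}\phi_i\nabla u .
\]
The function $w$ is smooth and supported in $\{d\le2R\}$. Both $v-w$ and $V$ have compact support in $\Omega$.

For $z\in E$ and all $i$ we have $|c_i-f(z)|\lesssim d_i+\rho(Z_i,z)$. In particular $|c_i-c_j|\lesssim d_i$ when $Q_i$ meets $Q_j$. Therefore
\begin{equation}\label{wb}
\begin{gathered}
|\nabla w|+d|\partial_tw|+d^2|\partial_t\nabla w|\lesssim1,\\
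|w(Z)-f(z)|\lesssim\rho(Z,z)+\varepsilon\qquad(z\in E).
\end{gathered}
\end{equation}
It follows that $|w(Z)-w(Z')|\lesssim\rho(Z,Z')$: use the first line if $\rho(Z,Z')\le d(Z)/2$, and the second line otherwise.

In $\Omega$ we have
\begin{equation}\label{veq}
\nabla v=V+e,\qquad\partial_tv=\divg(AV)+q,
\end{equation}
where
\begin{align*}
e&=\nabla w+\sum_{i\in\mathcal G}(u-c_i)\nabla\phi_i,\\
q&=\partial_tw+\sum_{i\in\mathcal G}\big((u-c_i)\partial_t\phi_i-A\nabla u\cdot\nabla\phi_i\big)-B\cdot V .
\end{align*}
Both $e$ and $q+B\cdot V$ vanish where $d>2R$. They also vanish where $d<R/2$ and $\delta>\frac34d$, because only balls with $i\in\mathcal G$ meet that set. Put
\[
S=\{Z\in\Omega:d\le3R\}\cap\big(\{\delta\le\tfrac45d\}\cup\{d\ge R/3\}\big).
\]
Then \eqref{good} and \eqref{wb} give
\begin{equation}\label{errors}
W(v-w)\lesssim\delta,\qquad W(e)\lesssim\one_S,\qquad W(q)\lesssim d^{-1}\one_S+\Theta\one_{\{d\le3R\}} .
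\end{equation}

We check that $d^{-1}\one_S\,dZ$ is a Carleson measure, uniformly in $\varepsilon$. Fix a ball $Q(z,r)$. The points of $S\cap Q(z,r)$ with $d\ge\min(r,R/3)$ contribute $O(\min(r,R)^{n+1})$. Any other point $Z$ of this set has $\delta(Z)\le\frac45d(Z)$. So the points $z'\in\pom$ with $\rho(Z,z')\le\frac9{10}d(Z)$ form a set of measure $\gtrsim d(Z)^{n+1}$, and they satisfy $d(Z)/10\le d(z')\le2d(Z)$. Hence
\[
\frac1{d(Z)}\lesssim\int_{\Delta(z,2r)}\frac{\one_{\{\rho(Z,z')\le9d(z')\}}}{d(z')^{n+2}}\,d\mu(z').
\]
Integration in $Z$ gives $O(r^{n+1})$, as required. In particular $\iint_Sd^{-1}\lesssim R^{n+1}$.\medskip

\noindent\emph{Step 2: testing the equation.} Let $\eta,\theta\in(0,1)$ be small numbers, chosen at the end of this step. Until then no constant depends on them. Put
\[
\ell=\theta\delta(X),\qquad K=(\ell^2+h)^{-3/2},\qquad\kappa=\min(|\tau|^{1/2},\ell^{-1}).
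\]
Define real functions $\mathfrak a,\mathfrak b$ of $(X,\tau)$ by
\[
\mathfrak a+i\mathfrak b=\int_0^\infty(1-e^{-i\tau h})K\,dh .
\]
For $s=1$ and $s=3$,
\[
\int_0^\infty\frac{1-\cos\tau h}{(\ell^2+h)^{1+s/2}}\,dh\approx\kappa^s .
\]
The upper bound follows from $1-\cos\tau h\le\min(2,\tau^2h^2)$. For the lower bound, integrate over $1<|\tau|h<2$ if $|\tau|\ell^2\le1$, and over $0<h<\ell^2$ otherwise. The integral equals $\mathfrak a$ when $s=1$. When $s=3$ it equals $\frac23\tau\mathfrak b$, by an integration by parts. Also
\[
|\partial_\ell(\mathfrak a+i\mathfrak b)|\lesssim\ell\int_0^\infty\frac{\min(1,|\tau|h)}{(\ell^2+h)^{5/2}}\,dh\lesssim\kappa^2 .
\]
Since $|\nabla\ell|\le\theta$ and $\kappa^2\le|\tau|$, we conclude that
\begin{equation}\label{symb}
\mathfrak a\approx\kappa,\qquad\tau\mathfrak b\approx\kappa^3,\qquad|\mathfrak b|\lesssim\kappa,\qquad|\nabla\mathfrak a|+|\nabla\mathfrak b|\lesssim\theta\kappa^2 .
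\end{equation}

Introduce the non-negative Hermitian form
\[
[g_1,g_2]=\iint\mathfrak a\,\hat g_1\cdot\overline{\hat g_2}\,dX\,d\tau
=\frac12\iint_\Omega\int_0^\infty(g_1^h-g_1)\cdot\overline{(g_2^h-g_2)}\,K\,dh\,dZ ,
\]
where the equality is Plancherel's theorem. Write $[g]^2=[g,g]$ and $F=AV$, and set
\[
Y^2=\iint\kappa^3|\hat v|^2\,dX\,d\tau,\qquad
\mathcal R^2=[e]^2+\iint_\Omega\int_0^\infty|A^h-A|^2|V|^2K\,dh\,dZ .
\]
The quantities $Y$, $\mathcal R$, $[V]$ and $[F]$ are finite, since $w$ is a test function and $v-w$, $V$ are supported away from $\pom$. From $F^h-F=A^h(V^h-V)+(A^h-A)V$ we obtain
\begin{equation}\label{coer}
[F]\le\Lambda[V]+\mathcal R,\qquad\re\,[F,\nabla v]\ge\lambda[V]^2-\mathcal R[V]-\mathcal R[F].
\end{equation}

Our test function $\Psi\in L^2(\Omega)$ is defined by $\hat\Psi=(\mathfrak a+i\eta\mathfrak b)\hat v$. For almost every $\tau$, \eqref{veq} reads $i\tau\hat v=\divg\hat F+\hat q$ in $\OO$. Here $\hat F(\cdot,\tau)$ has compact support in $\OO$ and $\hat\Psi(\cdot,\tau)\in W^{1,2}(\OO)$. We may therefore multiply by $\overline{\hat\Psi}$ and integrate by parts with no boundary term. Taking real parts and integrating in $\tau$ gives
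\begin{multline*}
\eta\iint\tau\mathfrak b|\hat v|^2+\re\,[F,\nabla v]\\
=\re\iint\Big(i\eta\mathfrak b\,\hat F\cdot\overline{\nabla\hat v}-\hat F\cdot\nabla(\mathfrak a-i\eta\mathfrak b)\,\overline{\hat v}\Big)+\re\iint_\Omega q\overline\Psi .
\end{multline*}
By \eqref{symb}, the first term on the right is at most $C\eta[F][\nabla v]+C\theta[F]Y$. With \eqref{coer} we get
\begin{multline*}
c\eta Y^2+\lambda[V]^2\\
\le C\Big(\eta[V]^2+\theta([V]+\mathcal R)Y+\mathcal R[V]+\mathcal R^2\Big)+\iint_\Omega|q\Psi| .
\end{multline*}
We fix $\eta$ small, and then $\theta$ small in terms of $\eta$. Absorbing terms, we arrive at
\begin{equation}\label{energy}
Y^2+[\nabla v]^2\lesssim\mathcal R^2+\iint_\Omega|q\Psi| .
\end{equation}

\noindent\emph{Step 3: $\mathcal R^2\lesssim R^{n+1}$.} If $i\in\mathcal G$ and $Z\in Q_i$, then $Q_i\subset Q(Z,\delta(Z)/2)$. By \eqref{good} and \eqref{carl}, the second term in $\mathcal R^2$ is therefore at most a multiple of
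\[
\iint_\Omega\alpha_A|V|^2\lesssim\sum_{i\in\mathcal G}\iint_{Q_i}\Theta\lesssim R^{n+1}.
\]

In $[e]^2$, consider first the pairs $(Z,h)$ with $\delta(Z)\le d(Z)/10$ and $h\le d(Z)^2/100$. The segment from $Z$ to $Z+(0,h)$ then meets no $Q_i$ with $i\in\mathcal G$, so $e=\nabla w$ on it. By \eqref{wb}, $|e^h-e|\lesssim hd^{-2}\one_S$ at $Z$. These pairs contribute at most a multiple of
\[
\iint_Sd^{-4}\int_0^{d^2}h^{1/2}\,dh\,dZ\lesssim\iint_Sd^{-1}\lesssim R^{n+1}.
\]
For all other pairs $\delta^2+h\gtrsim d^2$. Since $d^h\le d+h^{1/2}$, this gives both $K\lesssim(d^2+h)^{-3/2}$ and $K\lesssim((d^h)^2+h)^{-3/2}$. We use $|e^h-e|^2\le2|e|^2+2|e^h|^2$ and translate in $t$ in the second term. By \eqref{errors}, the contribution is at most a multiple of
\[
\iint_\Omega|e|^2d^{-1}\lesssim\iint_\Omega W(e)^2d^{-1}\lesssim R^{n+1}.
\]

\noindent\emph{Step 4: the source term.} Let $J=\|\dhalf w\|_{L^2(\pom)}$, which is finite. Write $D_\ell^\pm g=\int_0^\infty(g-g^{\mp h})K\,dh$. Then
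\[
\Psi=\tfrac{1+\eta}2D_\ell^+v+\tfrac{1-\eta}2D_\ell^-v .
\]
Since $\int_0^\infty K\,dh\approx1/\delta$, Minkowski's inequality and \eqref{errors} give $W(D_\ell^\pm(v-w))\lesssim1$.

Let $Z\in\Gamma(z)$. For $Z'\in Q(Z,\delta(Z)/100)$ and every $h$, the Lipschitz bound gives $|w^h(Z')-w^h(z)|\lesssim\delta(Z)$. So in $D_\ell^\pm w(Z')$ we may replace $w^h(Z')$ by $w^h(z)$ with an error $O(1)$. Lemma \ref{cotlar} now yields
\[
\sup_{\Gamma(z)}W(\Psi)\lesssim1+M_t(D^+w)(z)+M_t(D^-w)(z).
\]
We apply \eqref{carlineq} to $\Phi=W(\Psi)\one_{\{d\le3R\}}$ and $d\nu=(d^{-1}\one_S+\Theta)\,dZ$. Only cones with vertex in $\Delta(z_0,CR)$ meet $\{d\le3R\}$. By \eqref{errors} and the $L^2$ bound for $M_t$,
\begin{equation}\label{source}
\iint_\Omega|q\Psi|\lesssim\iint_\Omega W(q)W(\Psi)\lesssim R^{n+1}+R^{(n+1)/2}J .
\end{equation}

\noindent\emph{Step 5: the trace.} Let $\psi\in W^{1,2}(\OO)$ be continuous near and up to $\partial\OO$, and let $\psi_j(x)$ be its mean over $U_{b_0}(x,2^j)$. By the Cauchy--Schwarz inequality and \eqref{poin},
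\begin{align*}
|\psi(x)-\psi_k(x)|^2&\lesssim2^k\sum_{j\le k}2^{-j}|\psi_j(x)-\psi_{j-1}(x)|^2\\
&\lesssim2^k\sum_{j\le k}2^{j(1-n)}\int_{U_b(x,2^j)}|\nabla\psi|^2 .
\end{align*}
Integrating in $x$ and using Ahlfors regularity, we get
\[
\int_{\partial\OO}|\psi|^2d\sigma\lesssim\int_{\OO\cap\{\delta<b2^k\}}\big(2^k|\nabla\psi|^2+2^{-k}|\psi|^2\big).
\]
For $|\tau|\ge R^{-2}$ we apply this to $\psi=\hat v(\cdot,\tau)$, whose trace is $\hat w(\cdot,\tau)$, with $2^{k-1}<|\tau|^{-1/2}\le2^k$. On the region of integration $\kappa\approx|\tau|^{1/2}$, so
\[
|\tau|\int_{\partial\OO}|\hat w|^2d\sigma\lesssim\int_\OO\big(\kappa|\nabla\hat v|^2+\kappa^3|\hat v|^2\big).
\]
The frequencies $|\tau|<R^{-2}$ contribute at most $R^{-2}\|w\|_{L^2(\pom)}^2\lesssim R^{n+1}$ to $J^2$. By \eqref{energy}, Step 3 and \eqref{source},
\[
J^2\lesssim R^{n+1}+Y^2+[\nabla v]^2\lesssim R^{n+1}+R^{(n+1)/2}J .
\]
Hence $J^2\lesssim R^{n+1}$, uniformly in $\varepsilon$.

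By the Arzel\`a--Ascoli theorem, $w|_{\pom}$ converges uniformly along some sequence $\varepsilon\to0$. The limit $f_E$ is Lipschitz, has compact support, and equals $f$ on $E$ by \eqref{wb}. Fatou's lemma on the Fourier side gives the bound for $\dhalf f_E$.
\end{proof}

\subsection{The full range of exponents}

\begin{lemma}\label{local}
For $\Delta=\Delta(z_0,2^l)$ and $\beta>0$,
\[
\int_{\Delta\cap\{G\le\beta\}}\sup_{j\le l}|T_j-T_l|\,d\mu\lesssim\beta\mu(\Delta).
\]
\end{lemma}

\begin{proof}
By homogeneity we take $\beta=1$. Let $R=2^l$ and $E=\overline\Delta\cap\{G\le1\}$. This set is compact, and we may assume that it is non-empty. Take $f_E$ from Proposition \ref{key} and put $\psi=f-f_E$, which vanishes on $E$. For $z=(x,t)\in E$, Lemmas \ref{compare}(c) and \ref{cotlar} give
\[
\sup_{j\le l}|T_j-T_l|(z)\lesssim1+M_t(Df_E)(z)+\int_{|s-t|<R^2}\frac{|\psi(x,s)|}{|t-s|^{3/2}}\,ds .
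\]
By Proposition \ref{key}, the first two terms have integral $O(R^{n+1})$ over $E$.

For the third term, fix $x$ such that $E_x=\{t:(x,t)\in E\}$ is non-empty. Decompose $\R\setminus E_x$ into Whitney intervals $I$ with $|I|\le\dist(I,E_x)\le4|I|$. Only those with $\dist(I,E_x)<R^2$ matter, and their total length is $O(R^2)$. For such an $I$, let $t_I\in E_x$ be a nearest point and let $4^{k-1}<|I|\le4^k$, so that $k\le l$. For $s\in I$, \eqref{av1} and \eqref{haj} give
\begin{align*}
|\psi(x,s)|&\le|f-u_k|(x,s)+|u_k(x,s)-f(x,t_I)|+|f_E(x,t_I)-f_E(x,s)|\\
&\lesssim g_k(x,s)+2^k .
\end{align*}
Since $G(x,t_I)\le1$, it follows that $\int_I|\psi(x,s)|\,ds\lesssim|I|^{3/2}$. Also $\int_{E_x}|t-s|^{-3/2}dt\lesssim|I|^{-1/2}$ for $s\in I$. So the integral of the third term over $E_x$ is $\lesssim\sum|I|\lesssim R^2$. Integration in $x$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
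We use the good-$\lambda$ method of Burkholder and Gundy. Fix $j_1\le j_2$ and put
\[
T^*=\max_{j_1\le j\le j_2}|T_j-T_{j_2}| .
\]
This function is continuous, because $u_j-u_{j_2}$ and its time derivative are bounded and continuous. Lemma \ref{compare}(a) gives the a priori bound $T^*\lesssim(j_2-j_1)G$.

Let $\beta>0$ and $\mathcal V=\{T^*>\beta\}$. For each $z\in\mathcal V$ take the largest $l\le j_2$ with $\Delta(z,2^l)\subset\mathcal V$. By Vitali's lemma, $\mathcal V$ is covered by countably many of these balls $\Delta_i$, with $\sum\mu(\Delta_i)\lesssim\mu(\mathcal V)$. We claim that if $\Delta_i$ has radius $2^l$, then
\[
T^*\le\beta+CG+\sup_{j\le l}|T_j-T_l|\qquad\text{on }\Delta_i .
\]
This is clear if $l=j_2$. Otherwise $2\Delta_i$ contains a point $z'$ with $T^*(z')\le\beta$. Lemma \ref{compare}(a), at the scales $j$ and $j_2$, then gives $|T_j-T_{j_2}|\le\beta+CG$ on $\Delta_i$ for $\max(l,j_1)\le j\le j_2$. For $j_1\le j<l$ we add and subtract $T_l$. This proves the claim.

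For small $\gamma>0$, the claim, Lemma \ref{local} and Chebyshev's inequality yield
\[
\mu\{T^*>2\beta\}\le C\gamma\,\mu\{T^*>\beta\}+\mu\{G>\gamma\beta\}.
\]
Choose $\gamma$ with $2^pC\gamma\le1/2$. The a priori bound and Lemma \ref{Gbound} allow us to absorb the first term. We obtain $\|T^*\|_p\lesssim\|N\|_p$ for $p>2/3$, and the weak-type bound for $p=2/3$, uniformly in $j_1$ and $j_2$. Now let $j_1\to-\infty$ and $j_2\to k_0$. By \eqref{top} and Fatou's lemma, the same bounds hold for $\sup_k|T_k|$. Lemma \ref{compare}(b), for both $D^+$ and $D^-$, proves \eqref{new} and its endpoint version.

Finally let $p>1$. By \eqref{haj}, $u_k-f\to0$ in $L^p(\pom)$ as $k\to-\infty$. The functions $T_k=D(u_k-m)$ are bounded in $L^p$, so $D(f-m)$ is their weak limit and obeys the same bound. The second estimate in \eqref{haj} controls the spatial part of the norm. This proves \eqref{newtrace}.
\end{proof}

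\begin{proof}[Proof of Corollary \ref{cor}]
We verify \eqref{carl}. In case (i), $\Theta=0$.

In case (ii), let $o_k(z)$ be the oscillation of $A$ on $\UU_{4b_0}(z,2^k)$. Any two points of this set are joined by a chain of boundedly many Whitney balls of size about $2^k$. Hence, for some $b'$,
\[
o_k(z)^2\lesssim2^{-k(n+2)}\iint_{\UU_{b'}(z,2^k)}\big(\osc_{Q(Z,\delta(Z)/2)}A\big)^2dZ .
\]
For $R=2^l$, the hypothesis and Fubini's theorem give $\sum_{k\le l}\int_{\Delta(z_0,10R)}o_k^2\,d\mu\lesssim R^{n+1}$.

We now estimate the integral of $\Theta$ over $Q(z_0,R)\cap\Omega$. The increments $h>R^2$ contribute $O(1/R)$ to $\Theta$, and so $O(R^{n+1})$ to the integral. Suppose next that $Z\in\Gamma(z)$, $2^{j-1}<\delta(Z)\le2^j$, $j\le k\le l$ and $0<h\le4^k$. Going up from scale $2^j$ to scale $2^k$ and down again, we find
\[
\sup_{Q(Z,\delta(Z)/2)}|A^h-A|^2\lesssim(k-j+1)\sum_{i=j}^k\big(o_i(z)^2+o_i^h(z)^2\big).
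\]
Averaging over the vertices $z$ and integrating over the layer $\delta\approx2^j$ produces a factor $2^j$. The range $\delta^2+h\approx4^k$ has weight $O(2^{-k})$ in $\alpha_A$. The total is at most a multiple of
\[
\sum_{j\le i\le k\le l}(k-j+1)2^{j-k}\int_{\Delta(z_0,10R)}o_i^2\,d\mu\lesssim R^{n+1}.
\]
Balls of radius larger than $2^{k_0}$ are handled by covering.

In case (iii),
\[
\Theta\lesssim1+\frac{\omega_2(\delta)}\delta+\int_0^1\frac{\omega_1(h)^2}{(\delta^2+h)^{3/2}}\,dh .
\]
Ahlfors regularity gives $|Q(z,r)\cap\{\delta<s\}|\lesssim sr^{n+1}$, and $\int_0^\infty(s^2+h)^{-3/2}ds=1/h$. So \eqref{dini} gives the Carleson bound for $r\le1$. For $r>1$, the part of $Q(z,r)$ where $\Theta\ne0$ is covered by $O(r^2)$ unit balls, and $r^2\le r^{n+1}$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We write $X=(x',y)\in\R^{n-1}\times(0,\infty)$, so that $\delta=y$. Square roots have positive real part.

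\subsection{The range of exponents}\label{S:range}

Take $0\le\chi\in C_0^\infty((\R^{n-1}\setminus\{0\})\times\R)$ with $\chi(\cdot,0)\not\equiv0$, and put
\[
u_0=\re\iint e^{i(x'\cdot\xi+t\tau)}e^{-y\sqrt{|\xi|^2+i\tau}}\chi(\xi,\tau)\,d\xi\,d\tau .
\]
This function is caloric and decays rapidly on $\overline\Omega$ with all its derivatives. Hence $\Nt(\nabla u_0)\in L^p$ for all $0<p\le\infty$. For $X$ near $0$ we have $\int u_0(X,t)\,dt\ge c>0$, and so $|\dhalf u_0(X,t)|\gtrsim|t|^{-3/2}$ for large $|t|$. Thus $\Nt(\dhalf u_0)\notin L^p$ for $p\le2/3$.

For $p=\infty$, consider the caloric function
\[
u(y,t)=\int_0^\infty s^{-1/2}e^{-y^2/4s}\one_{[0,1]}(t-s)\,ds .
\]
It is bounded and non-negative, and $|\nabla u|\le\sqrt\pi$. It vanishes for $t\le0$, and $u(0,t)=2\sqrt t$ on $[0,1]$. For $t<0$ we have $|\dhalf u(y,t)|=c\int_0^\infty u(y,s)(s-t)^{-3/2}ds$. By Fatou's lemma this tends to infinity as $(y,t)\to(0,0)$. Hence $\Nt(\dhalf u)\notin L^\infty$.

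We also justify Remark 2. On a bounded $\OO$ take the caloric function
\[
u=\int e^{i\varepsilon^2\tau t}\cosh\big(\varepsilon\sqrt{i\tau}\,X_1\big)\chi_1(\tau)\,d\tau,\qquad0\not\equiv\chi_1\in C_0^\infty(1,2).
\]
As $\varepsilon\to0$ we have $\|\Nt(\nabla u)\|_p\lesssim\varepsilon^{2-2/p}$ and $\|\Nt(\dhalf u)\|_p\approx\varepsilon^{1-2/p}$. So $m$ cannot be omitted from \eqref{new}.

\subsection{Lacunary perturbations}

The remaining examples rest on the classical fact that a $\frac12$-H\"older function need not have an integrable half-derivative. For a related square Dini threshold concerning moving boundaries, see \cite{LS}.

Since $\partial_yu_0(0)<0$, there is $r_0<1$ such that $|\nabla u_0|\gtrsim1$ on $Q_0=Q(0,r_0)\cap\Omega$. Fix a real $\zeta\in C_0^\infty(Q(0,r_0))$ that equals $1$ on $Q(0,r_0/2)$ and does not depend on $y$ for $|y|<r_0/2$. Our solutions have the form
\begin{equation}\label{form}
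u=u_0+w,\qquad w=\eta\,\zeta\sum_k\re\big(\phi_k(y)e^{it/r_k^2}\big).
\end{equation}
Here $\eta>0$ is small, and $r_k<r_0/4$ is a strictly decreasing sequence of powers of $2$. In each case we shall have $|\nabla w|\lesssim\eta$. Then $|\nabla u|\approx1$ on $Q_0$, and $\Nt(\nabla u)\in L^p$ for every $p$.

\begin{lemma}\label{blow}
Suppose that $|\phi_k|\lesssim r_k$, and that for a bounded real sequence $\epsilon_k$
\[
\sup_{y>0}\sum_k\big|r_k^{-1}\phi_k(y)-\epsilon_k\one_{\{y<r_k\}}\big|<\infty,\qquad\sum_k\epsilon_k^2=\infty .
\]
Then $\Nt(\dhalf u)=\infty$ almost everywhere on $\Delta(0,r_0/2)$.
\end{lemma}

\begin{proof}
The inequality $\big||\tau+\tau'|^{1/2}-|\tau|^{1/2}\big|\le|\tau'|^{1/2}$ shows that $\dhalf(\zeta e^{i\tau t})=|\tau|^{1/2}\zeta e^{i\tau t}+O(1)$. So on $Q(0,r_0/2)\cap\Omega$,
\[
\dhalf u=\eta S_y(t)+O(1),\qquad S_y(t)=\sum_{r_k>y}\epsilon_k\cos(t/r_k^2).
\]
The function $S_y(t)$ has uniformly bounded oscillation on Whitney balls. Therefore
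\[
\Nt(\dhalf u)(x',t)\ge\eta\limsup_{y\to0}|S_y(t)|-C .
\]
If the partial sums of a lacunary trigonometric series are bounded on a set of positive measure, then its coefficients are square summable \cite[Chapter V, \S6]{Zy}. So the upper limit is infinite for almost every $t$.
\end{proof}

\begin{proof}[Proof of (a) and (c)]
We use only large $k$, and choose
\begin{align*}
&r_k=s_k=2^{-k},\quad\gamma_k=\omega(4^{-k})&&\text{in case (a)},\\
&r_k=2^{-k^2},\quad s_k=k^{-1/2}r_k,\quad\gamma_k=1&&\text{in case (c)}.
\end{align*}
Let $\Xi$ be smooth, with $\Xi(y)=y$ on $[0,1]$ and $\Xi=0$ on $[2,\infty)$. Put
\[
P=\eta\,\zeta\sum_k\gamma_ks_k^2\,\Xi(y/s_k)\cos(t/r_k^2),\qquad w=\partial_yP .
\]
This is \eqref{form} with $\phi_k=\gamma_ks_k\Xi'(y/s_k)$. Lemma \ref{blow} applies with $\epsilon_k=\gamma_ks_k/r_k$, because the intervals $[s_k,2r_k]$ have bounded overlap and $\sum\epsilon_k^2=\infty$.

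Let $\xi=(\partial_tP)e_n-\nabla w$. Then $\partial_tu=\divg(\nabla u+\xi)$. The components of $\xi$ and $\nabla w$ are finite sums of series of the form
\begin{equation}\label{series}
\eta\,\tilde\zeta\sum_k\gamma_kc_k(y)\cos(t/r_k^2+\vartheta),\qquad|c_k(y)|\lesssim(y/s_k+s_k)\one_{\{y<2s_k\}},
\end{equation}
where $\tilde\zeta$ is $\zeta$ or one of its first derivatives and $\vartheta$ is a constant. Since $\sum|c_k|\lesssim1$, we have $|\xi|+|\nabla w|\lesssim\eta$. Define $A=I$ outside $Q_0$, and
\[
A=I+\frac{\xi\otimes\nabla u+\nabla u\otimes\xi-(\xi\cdot\nabla u)I}{|\nabla u|^2}\qquad\text{on }Q_0 .
\]
This matrix is symmetric and smooth in $\Omega$, $|A-I|\lesssim\eta$, and $A\nabla u=\nabla u+\xi$. So $u$ solves \eqref{pde} with $B=0$.

In case (a), concavity gives $\omega(4^{-k})\min(1,4^kh)\le\omega(h)$ and $\min(1,h)\lesssim\omega(h)$. By \eqref{series}, $|A^h-A|\lesssim\eta\,\omega(h)$. It remains to take $\eta$ small.

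In case (c), \eqref{series} gives
\[
y^2|\partial_tA|\lesssim y^2\one_{\{y<1\}}+\sum_kk^{-1}(y/s_k)^2\one_{\{y<2s_k\}} .
\]
The supremum of the right-hand side over $(y/2,3y/2)$ belongs to $L^2(dy/y)$, because $s_k$ is lacunary and $\sum k^{-2}<\infty$. This implies the required Carleson condition.
\end{proof}

\begin{proof}[Proof of (b)]
We choose the $r_k$ inductively. Given $r_k$, there is a smooth function $\theta_k:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes for $y\ge r_k^3$, and satisfies
\[
y|\theta_k'|+y^2|\theta_k''|\lesssim\omega(y).
\]
To construct it, take a function with derivative $-\omega(y)/y$ on an interval near $0$ over which $\omega(y)/y$ has integral $1$. Then mollify in the variable $\log y$, using $\omega(2y)\le2\omega(y)$. Next choose $r_{k+1}$ so that $\theta_k=1$ on $[0,r_{k+1}]$. In \eqref{form} take
\[
\phi_k(y)=r_ke^{-\sqrt i\,y/r_k}-\sqrt i\int_y^\infty\theta_k .
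\]
The integral is at most $r_k^3$, so Lemma \ref{blow} applies with $\epsilon_k=1$.

The derivative $\phi_k'=\sqrt i\,(\theta_k-e^{-\sqrt i\,y/r_k})$ is $O(r_k^2)$ for $y\le r_{k+1}$. It is $O(1)$ for $r_{k+1}<y\le r_k$ and $O(e^{-y/2r_k})$ for $y>r_k$. Hence, for $0<y<1$,
\[
\sum_k\Big(\big(1+y^2r_k^{-2}\big)\big(|\phi_k|+|\phi_k'|\big)+y|\phi_k''|\Big)\lesssim1 .
\]
This gives $|\nabla w|\lesssim\eta$, and $y|\nabla^2u|+y^2|\partial_t\nabla u|\lesssim1$ on $Q_0$. The function
\[
\psi_k=ir_k^{-2}\phi_k-\phi_k''=-\sqrt i\,\Big(ir_k^{-2}\int_y^\infty\theta_k+\theta_k'\Big)
\]
vanishes for $y\ge r_k^3$. At each point at most one $\theta_k'$ is non-zero. So for $0<y<1$,
\[
\sum_k\big(|\psi_k|+y|\psi_k'|\big)\lesssim1+\omega(y)/y\lesssim\omega(y)/y .
\]
Consequently $g=\partial_tu-\divg\nabla u$ vanishes outside the support of $\zeta$ and satisfies
\[
y|g|+y^2|\nabla g|+y^3|\partial_tg|\lesssim\eta\,\omega(y).
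\]
Put $B=-g\nabla u/|\nabla u|^2$ on $Q_0$ and $B=0$ elsewhere. Then $u$ solves \eqref{pde} with $A=I$, and $B$ has the stated bounds when $\eta$ is small.

Finally, $\|r_k^{-1}\phi_k\|_{L^2(0,\infty)}\lesssim r_k^{1/2}$, so $\dhalf u$ and $\nabla u$ both belong to $L^2(\Omega)$. Thus $u$ is also an energy solution in the sense of \cite{DLP}.
\end{proof}

\begin{thebibliography}{AEN}

\bibitem[AEN]{AEN} P. Auscher, M. Egert and K. Nystr\"om, \emph{$L^2$ well-posedness of boundary value problems for parabolic systems with measurable coefficients}, J. Eur. Math. Soc. 22 (2020), 2943--3058.

\bibitem[Br1]{Br1} R. M. Brown, \emph{The method of layer potentials for the heat equation in Lipschitz cylinders}, Amer. J. Math. 111 (1989), 339--379.

\bibitem[Br2]{Br2} R. M. Brown, \emph{The initial-Neumann problem for the heat equation in Lipschitz cylinders}, Trans. Amer. Math. Soc. 320 (1990), 1--52.

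\bibitem[Di1]{Di1} M. Dindo\v s, \emph{On the regularity problem for parabolic operators and the role of half-time derivative}, arXiv:2308.12936.

\bibitem[Di2]{Di2} M. Dindo\v s, \emph{The Regularity datum on time-varying graph domains and Dirichlet--Regularity duality}, arXiv:2609.18874.

\bibitem[DLP]{DLP} M. Dindo\v s, L. Li and J. Pipher, \emph{The $L^p$ Neumann problem for parabolic operators with coefficients satisfying small Carleson condition}, arXiv:2606.09614.

\bibitem[FS]{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem[Ka]{Ka} S. Kaplan, \emph{Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 395--419.

\bibitem[KL]{KL} J. Kinnunen and J. L. Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. 40 (2002), 105--132.

\bibitem[LS]{LS} J. L. Lewis and J. Silver, \emph{Parabolic measure and the Dirichlet problem for the heat equation in two dimensions}, Indiana Univ. Math. J. 37 (1988), 801--839.

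\bibitem[Sh]{Sh} Z. Shen, \emph{Boundary value problems for parabolic Lam\'e systems and a nonstationary linearized system of Navier--Stokes equations in Lipschitz cylinders}, Amer. J. Math. 113 (1991), 293--373.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem[Zy]{Zy} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
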